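\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bd}{\mathbf{d}}

\title[The dichromatic triangle problem]{The dichromatic triangle problem for all numbers of vertices and colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F(n;s)$ be the largest number of $s$-edge colourings without a two-coloured triangle that an $n$-vertex graph can have. Gupta, Pehova, Powierski and Staden found $F(n;s)$ when $n$ is sufficiently large in terms of $s$, and showed that the extremal graphs are then Tur\'an graphs. We determine $F(n;s)$ up to a factor $e^{o(n^2)}$ with no assumption relating $n$ and $s$. Their growth rate turns out to be asymptotically correct precisely when $n\ge(1-o(1))s\log\log s$.

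For large $s$ we also describe the extremal graphs. The complete graph is uniquely extremal up to the sharp threshold $n=s-(1+o(1))s/\log s$, and we find the asymptotic structure of every extremal graph beyond it. There is a window around $n=s$ in which no Tur\'an graph is extremal.
\end{abstract}

\maketitle

\section{Introduction}

Call an edge colouring of a graph \emph{valid} if no triangle receives exactly two colours. Given $s\ge2$, let $F(G)$ be the number of valid colourings $E(G)\to[s]$. The \emph{dichromatic triangle problem} asks for
\[
F(n;s):=\max_{|V(G)|=n}F(G)
\]
and for the \emph{extremal} graphs, which attain this maximum. For $n=|V(G)|\ge 2$ we write
\[
f(G):=\frac{\log F(G)}{\binom n2}\qquad\text{and}\qquad f(n,s):=\frac{\log F(n;s)}{\binom n2}.
\]
Every colouring of a bipartite graph is valid, so $\frac12\log s\le f(n,s)\le\log s$. We write $T_r(n)$ for the $r$-partite Tur\'an graph and $t_r(n)$ for its number of edges.

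\subsection{A fixed number of colours}
Questions of this kind go back to Erd\H{o}s and Rothschild~\cite{Erd}, who forbade monochromatic cliques; see~\cite{ABKS,PS} for that problem. For any forbidden colour pattern of a clique, Benevides, Hoppen and Sampaio~\cite{BHS} showed that some extremal graph is complete partite. For dichromatic triangles, Hoppen and Lefmann~\cite{HL} and Hoppen, Lefmann and Schmidt~\cite{HLS} proved that $T_2(n)$ is extremal when $s\le26$ and $n$ is large.

All fixed $s$ were settled by Gupta, Pehova, Powierski and Staden~\cite{GPPS}. For even $r\le s+1$, write $s=(r-1)z+j$ with $0\le j<r-1$, and put
\[
g_s(r):=\frac{r-1-j}{r}\log z+\frac jr\log(z+1),\qquad g(s):=\max_r g_s(r).
\]

\begin{theorem}[\cite{GPPS}]\label{th:old}
Fix $s\ge2$ and let $n$ be sufficiently large. Every extremal graph is $T_r(n)$ for an even $r$ with $g_s(r)=g(s)$, and $F(n;s)=(C+o(1))e^{\frac r{r-1}g(s)t_r(n)}$, where $C$ depends only on $s$, $r$ and $n\bmod r$. In particular, $f(n,s)\to g(s)$ as $n\to\infty$.
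\end{theorem}

Here $r\sim\log s$ as $s\to\infty$. In a typical valid colouring, each colour follows a perfect matching of the $r$ parts.

\subsection{A growing number of colours}
The proof of Theorem~\ref{th:old} uses the regularity lemma, so it needs $n$ to be enormous compared with $s$. Some condition is unavoidable. Already in the monochromatic problem, Alon, Balogh, Keevash and Sudakov~\cite{ABKS} observed that $K_n$ overtakes the usual Tur\'an graph when there are very many colours; see also~\cite{HJ}.

In our problem the natural competitors are the proper edge colourings of $K_n$. For even $n$ and $s=n-1$ there are $((1+o(1))n/e^2)^{n^2/2}$ of these~\cite{FJS,LL}, and related upper bounds appear in~\cite{DDK,Lur}. This paper determines how the extremal graph passes from $K_n$ to a Tur\'an graph with about $\log s$ parts.

\section{Main results}

Throughout, we write
\[
L:=\log s,\qquad \ell:=\log\log s,\qquad \lambda:=\frac ns,\qquad \theta:=1-\frac sn,\qquad \xi:=\theta L .
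\]

\subsection{The number of colourings}
Our first result removes the hypothesis on $n$ from the last assertion of Theorem~\ref{th:old}.

\begin{theorem}\label{th:rate}
As $\max\{n,s\}\to\infty$ we have $f(n,s)=\Psi(n,s)+o(1)$, where
\[
\Psi(n,s):=\begin{cases}
\log s-2-2\left(\frac sn-1\right)\log\left(1-\frac ns\right)&\text{if }n\le s,\\[3pt]
\log n-2-\theta\log\dfrac{\log s\,\log\log s}{\theta}&\text{if }s<n\le s\log\log s,\\[5pt]
g(s)&\text{otherwise.}
\end{cases}
\]
\end{theorem}

If $n\sim xs\ell$ with $x\in(0,1)$ fixed, then $\Psi(n,s)-g(s)\to\log x+1/x-1>0$. Since $f(n,s)$ is non-increasing in $n$, it follows that as $s\to\infty$ we have $f(n,s)=g(s)+o(1)$ if and only if $n\ge(1-o(1))s\log\log s$.

\subsection{The extremal graphs}
In almost all of the first range we identify the extremal graph exactly.

\begin{theorem}\label{th:clique}
Let $\delta>0$ and let $s$ be sufficiently large. If $n\le s-(1+\delta)s/\log s$, then $K_n$ is the unique extremal graph. If $n\ge s-(1-\delta)s/\log s$, then $K_n$ is not extremal.
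\end{theorem}

Beyond this threshold we describe the extremal graphs asymptotically. A \emph{part} of a graph is a non-empty independent set that is completely joined to all other vertices. An $n$-vertex graph has \emph{shape $(\rho,a)$} if it has $(1+o(1))\rho/a$ parts of size $(1+o(1))an$ which together contain all but an $o(1)$ proportion of its non-edges. These parts cover about $\rho n$ vertices, so $\rho=1$ means that the graph is asymptotically a Tur\'an graph.

For $v\in(0,1]$ let
\[
\psi(v):=v-1-\log v,\qquad \varphi_\xi(v):=v(1-v)^2+\xi v^2\psi(v).
\]
Let $v_*=0.417\ldots$ be the root of $3(v-1)=2\log v$ in $(0,1)$, and let $\mu_*:=(1+v_*)/(2v_*^2)=4.07\ldots$\,.

\begin{theorem}\label{th:shape}
Let $s\to\infty$, let $n=n(s)$, and let $G$ be an extremal graph. Let $\delta,\mu>0$ be fixed.
\begin{enumerate}
\item[(i)] If $-1+\delta\le\xi=o(\ell)$, then $G$ has shape $\big((\xi+1)v^2/\ell,\ 2\ell/(vL)^2\big)$, where $v$ is the unique maximiser of $\varphi_\xi$. Moreover,
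\[
f(n,s)=L-2+\frac{2(1+\xi-\xi\ell)}{L}+\frac{(2+o(1))(\xi+1)\varphi_\xi(v)}{L\ell}.
\]
\item[(ii)] If $\xi\sim\mu\ell$, then $G$ has shape $\big(\rho,\ 2(\mu v/\rho)^2\ell/L^2\big)$. Here $\rho,v\in(0,1]$ are determined by
\begin{equation}\label{eq:rhov}
\rho\big(1-\tfrac12\rho(1-v)\big)=\mu v^2,
\end{equation}
together with $v=v_*$ if $\mu<\mu_*$ (in which case $\rho<1$), and $\rho=1$ if $\mu\ge\mu_*$.
\item[(iii)] If $\xi/\ell\to\infty$, then $G$ has shape $(1,\theta/L)$. Thus almost all vertices lie in parts of size $(1+o(1))(n-s)/\log s$.
\end{enumerate}
\end{theorem}

As $K_n=T_n(n)$, Theorems~\ref{th:old} and~\ref{th:clique} suggest that the extremal graph is always a Tur\'an graph. Parts (i) and (ii) show that this is false.

\begin{corollary}\label{cor}
Let $\delta>0$ and let $s$ be sufficiently large. No Tur\'an graph is extremal when
\[
s-(1-\delta)\frac s{\log s}\le n\le s+(\mu_*-\delta)\frac{s\log\log s}{\log s}.
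\]
\end{corollary}

For example, when $s=n$ we have $\xi=0$ and $v=1/3$, so
\[
f(n,n)=\log n-2+\frac2{\log n}+\frac{8/27+o(1)}{\log n\,\log\log n}.
\]
Every extremal graph then has $(\frac1{162}+o(1))(\log n/\log\log n)^2$ parts of size $(18+o(1))n\log\log n/\log^2n$. They contain almost all non-edges but only $o(n)$ vertices.

\subsection{Methods}
Two kinds of colour class compete. A \emph{sparse} class is close to a matching and is spread over all pairs of parts. A \emph{dense} class consists of random-like bipartite graphs between paired parts, as in~\cite{GPPS}. Roughly speaking, the best colourings use sparse classes in the first range of Theorem~\ref{th:rate}, both kinds in the second, and dense classes in the third.

We count colourings according to the degree of each vertex in each colour. The upper bound uses the random-order entropy method of Radhakrishnan~\cite{Rad}, in the form developed by Linial and Luria~\cite{LL,Lur}. The lower bound uses a theorem of Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL} on counting hypergraph matchings. Theorem~\ref{th:clique} also needs a switching argument. From Theorem~\ref{th:old} we use only the last assertion.

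\subsection{Organisation and notation}
Section~\ref{sec:general} states general upper and lower bounds. We apply them away from $n=s$ in Section~\ref{sec:rate} and near $n=s$ in Section~\ref{sec:window}. Theorem~\ref{th:clique} is proved in Section~\ref{sec:clique}, and the general results in Section~\ref{sec:proofs}.

Logarithms are natural, $0\log0=0$, and $H$ denotes entropy. Asymptotic notation refers to $s\to\infty$, and we pass to subsequences when convenient. A complete partite graph has parts $V_i$ of sizes $n_i=\alpha_in$, and $\sigma:=\sum_i\alpha_i^2$. A colour is \emph{missing} at a vertex if no edge there has that colour. In constructions we may discard $L^{O(1)}$ vertices for divisibility. This changes our bounds on $f$ by only $L^{O(1)}/n$.

\section{Results for general complete partite graphs}\label{sec:general}

\subsection{Three tools}
The first tool is from~\cite{ABKS}. It is Shearer's entropy inequality applied to a uniformly random valid colouring.

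\begin{lemma}\label{lm:shearer}
If $X$ is a uniformly random $m$-subset of $V(G)$, where $m\ge2$, then $f(G)\le\E f(G[X])$. In particular, $f(n,s)$ is non-increasing in $n$.
\end{lemma}

The second is a form of the Zykov symmetrisation used in~\cite{BHS,GPPS,PS}.

\begin{lemma}\label{lm:sym}
Let $G$ be extremal and let $C$ be the vertex set of a component of its complement. If $G[C]$ has an edge, then replacing $G[C]$ by the empty graph, or by any complete bipartite graph on $C$, gives an extremal graph.
\end{lemma}

It therefore suffices to prove Theorem~\ref{th:shape} for complete partite $G$. Indeed, form one graph by emptying all such sets $C$, and another by putting a balanced complete bipartite graph on each. Both are complete partite and extremal, so they have the same shape and asymptotically equally many non-edges. Hence these sets $C$ contain an $o(1)$ proportion of the non-edges of the first graph, and $G$ has that shape too.

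\begin{lemma}\label{lm:comp}
Let $Q$ be a connected subgraph of a complete partite graph $G$ such that no triangle of $G$ has exactly two edges in $Q$. If $Q$ meets at least three parts, then it is an induced subgraph and has at least $2|V(Q)|-3$ edges.
\end{lemma}

\subsection{An upper bound}
Put
\[
\nu:=\min\{1,\lambda\},\qquad b(y):=\max\{\tfrac1{16},\,2\log y-2\},\qquad
L^*:=\begin{cases}L-2+2\theta&\text{if }n\le s,\\ \log n-2+\theta&\text{if }n>s.\end{cases}
\]
Given numbers $\kappa_{v,c}\in[\frac12,2]$, let $\kappa(\chi)$ be the product of $\kappa_{v,c}$ over all pairs such that $c$ is missing at $v$ in the colouring $\chi$. Let $F_\kappa(G)$ be the sum of $\kappa(\chi)$ over all valid $\chi$.

\begin{theorem}\label{th:upper}
Fix $K\ge1$. Let $s/L\le n\le sL$ and $1\le Y\le KL$, and let $G$ be complete partite on $n$ vertices. Let $y_i$ be the largest $y\in[\frac14,Y]$ with $\nu\alpha_iy^2\le b(y)$. Then
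\[
f(G)\le L^*-\sigma L+\sum_i\alpha_i\Big(\frac2{\lambda y_i}+\sigma y_i-2\theta\log y_i\Big)+O(\sigma L^{4/5}+L^{-K}).
\]
The same bound holds for $\log F_\kappa(G)/\binom n2$ after adding $2n^{-2}\sum_i\sum_{v\in V_i}\sum_c(\kappa_{v,c}-1)/y_i$.
\end{theorem}

One may think of $1/y_i$ as the proportion of colours missing at a vertex of $V_i$. The constraint on $y_i$ marks the point where dense classes appear. If $y_i<Y$, then this constraint holds with equality, so
\begin{equation}\label{eq:capped}
\sum_{i:\,y_i<Y}\frac{\alpha_i}{\lambda y_i}\le\sigma\max_{y\le Y}\frac y{b(y)}=O(\sigma L/\ell).
\end{equation}

\subsection{A lower bound}
A \emph{degree vector} for $V_i$ is a vector $\bd=(d_j)_{j\ne i}$ of non-negative integers with at most one non-zero entry. We write $|\bd|$ for the sum of its entries. It records how many edges of one colour a vertex sends to each part.

\begin{definition}
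A \emph{scheme} on a complete partite graph assigns to each colour $c$ and part $V_i$ a random degree vector $\bd^c_i$, whose mean $(q^c_{ij})_{j\neq i}$ satisfies
\[
m^c_{ij}:=n_iq^c_{ij}=n_jq^c_{ji}\qquad\text{and}\qquad\sum_cq^c_{ij}=n_j\qquad(i\ne j).
\]
It is \emph{$K$-bounded} if there are at most $L^K$ parts, $|\bd_i^c|\le L^K$ always, and every non-zero $m^c_{ij}$ is at least $n/L^K$. The \emph{value} of $\bd^c_i$ is
\[
\Phi^c_i:=H(\bd^c_i)-\E\log(|\bd^c_i|!)+\frac12\sum_{j\ne i}q^c_{ij}\big(\log(n_jq^c_{ij})-2\big).
\]
\end{definition}

\begin{theorem}\label{th:lower}
There is $\eps_0>0$ such that, for fixed $K$ and $s/L\le n\le sL$, every $K$-bounded scheme on an $n$-vertex graph satisfies $\log F(n;s)\ge\sum_{c,i}n_i\Phi_i^c-O(n^{2-\eps_0})$.
\end{theorem}

All schemes below are $K$-bounded for some constant $K$. Two degree vectors will recur. The \emph{sparse vector} sends one edge to a uniformly random one of several equal parts. If these parts have $n'$ vertices in total, its value is
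\begin{equation}\label{eq:sparse}
\tfrac12\log n'-1 .
\end{equation}
The \emph{dense vector} of mean $\beta=O(\ell)$ sends $d\sim\mathrm{Bin}(D,\beta/D)$ edges to one fixed part $V_j$, where $D=\lceil L^4\rceil$. Since $d!\Pr(d)\le\beta^de^{-\beta(D-d)/D}$, its value is at least
\begin{equation}\label{eq:dense}
\tfrac\beta2\log(n_j/\beta)-L^{-3}.
\end{equation}
Given an even number $k$ of equal parts, we make a set of colours \emph{dense on these parts} as follows. Divide the colours equally among the $k-1$ perfect matchings of a $1$-factorisation of $K_k$. For each colour, give each part the dense vector aimed at its partner in the matching.

\section{The number of colourings}\label{sec:rate}

\subsection{Fewer vertices than colours}

\begin{lemma}\label{lm:few}
Fix $\delta>0$ and $K\ge1$, and let $s/L\le n\le s-(1+\delta)s/L$. Then $f(n,s)=\Psi(n,s)+O(L^{-K})$, and every complete partite extremal graph has $\sigma=O(L^{-K-1})$.
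\end{lemma}

\begin{proof}
Let $p:=1-\lambda\ge(1+\delta)/L$, so that $\Psi=L-2-\frac{2p}\lambda\log p$. Take $r=\lceil L^{K+2}\rceil$ equal parts. Let every degree vector send one edge to each given other part with probability $\lambda/r$, and no edge otherwise. This is a scheme. With $q:=\lambda(1-1/r)$, each value is $-(1-q)\log(1-q)+\frac q2(L-2)$. Theorem~\ref{th:lower} gives $f(n,s)\ge\Psi-O(L^{-K})$.

Now apply Theorem~\ref{th:upper} with $Y=1/p$. Using $-\theta=p/\lambda>0$ and~\eqref{eq:capped}, we get
\[
f(G)\le\Psi-\sigma\big(L-1/p-O(L/\ell)\big)+O(L^{-K}).
\]
The bracket is $\Omega(L)$, so both assertions follow.
\end{proof}

\subsection{More vertices than colours}
Let $\Delta(x):=(x-1)^2/(x+1)$. This function is convex and Lipschitz on $[0,\infty)$.

\begin{lemma}\label{lm:many}
Suppose that $\xi/\ell\to\infty$ and $n\le s\ell$. Put $r:=L/\theta$ and $\Psi':=\log n-2-\theta\log(r\log r)$. Then $f(n,s)\ge\Psi'-o(\theta)$, and every complete partite $G$ on $n$ vertices satisfies
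\[
f(G)\le\Psi'-\frac\theta3\sum_i\alpha_i\Delta(r\alpha_i)+o(\theta).
\]
\end{lemma}

\begin{proof}
Note that $L\le r=L^2/\xi=o(L^2/\ell)$.

For the lower bound, round $r$ up to an even integer, which changes $\Psi'$ by $o(\theta)$. Take $r$ equal parts and put $n':=n-n/r$. Let $s_2$ be the largest multiple of $r-1$ not exceeding $(n'-s)/(\log r-1)$. Then $s_2\le s$, because $n'\le s\log r$. Put $\beta:=1+(n'-s)/s_2=\log r+o(1)$.

Make $s_2$ colours dense with mean $\beta$, and for the remaining colours use the sparse vector on all other parts. This is a scheme because $s-s_2+\beta s_2=n'$. By~\eqref{eq:sparse} and~\eqref{eq:dense},
\[
f(n,s)\ge\Big(1-\frac1r\Big)(\log n-2)-\frac{\beta s_2}n\big(\log(r\beta)-2\big)-O(1/r).
\]
Here $(\log n-2)/r=\theta+o(\theta)$. Also $\beta s_2/n=(\theta-1/r)\beta/(\beta-1)$, so the second product equals $\theta(\log(r\log r)-1+o(1))$. This gives the lower bound.

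For the upper bound take $Y:=e\sqrt{r\log r}$, so that $Y=o(L)$ and $1/Y=o(\theta)$. Write $x_i:=r\alpha_i$, so that $\sigma L=\theta\sum_i\alpha_ix_i$. Theorem~\ref{th:upper} and~\eqref{eq:capped} give
\[
f(G)\le\log n-2-\theta\sum_i\alpha_i\big(x_i-1+\log y_i^2-o(1+x_i)\big).
\]
If $y_i<Y$, then $y_i^2=rb(y_i)/x_i$. When $x_i\le\log r$ this is at least $r/(16\log r)$, so $b(y_i)\ge(1-o(1))\log r$. When $x_i>\log r$ we have $b(y_i)\ge\frac1{16}\ge e^{-o(x_i)}\log r$. Hence, for every $i$,
\[
\log y_i^2\ge\log(r\log r)+\min\{2,-\log x_i\}-o(1+x_i).
\]
To finish, use $x-1+\min\{2,-\log x\}\ge\Delta(x)/2$ and $1+x\le4+\Delta(x)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:rate} and Theorem~\ref{th:shape}(iii)}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Bounded $s$ is covered by Theorem~\ref{th:old}, so let $s\to\infty$. If $n\le s/L$, then colouring $K_n$ properly and greedily gives $\log(s-2n)\le f(n,s)\le L$, while $\Psi=L+o(1)$. Lemma~\ref{lm:few} covers $s/L\le n\le s-2s/L$.

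Lemma~\ref{lm:many} covers the range where $\theta\ge\ell^{-2}$ and $n\le s\ell$, since $0\le\Psi-\Psi'\le\theta\log(1/\theta)/\ell$. Between the last two ranges $\Psi=L-2+o(1)$, and the result follows from the monotonicity in Lemma~\ref{lm:shearer}.

Finally, let $n>s\ell$. Taking $r\sim L$ in the definition of $g(s)$, and using Theorem~\ref{th:old} with monotonicity, we get
\begin{equation}\label{eq:tail}
L-\ell-1-o(1)\le g(s)\le f(n,s)\le f(\lfloor s\ell\rfloor,s)=L-\ell-1+o(1).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}(iii)]
It suffices to show that $\sum_i\alpha_i\Delta(r\alpha_i)=o(1)$ for some $r\sim L/\theta$, since then $\sum_i\alpha_i|r\alpha_i-1|=o(1)$. For $n\le s\ell$ this follows from Lemma~\ref{lm:many}.

Otherwise, let $X$ be a random set of $\lfloor s\ell\rfloor$ vertices. Choose $v\in X$ uniformly, and let $\alpha'$ be the relative size of its part in $G[X]$. Lemmas~\ref{lm:shearer} and~\ref{lm:many} and~\eqref{eq:tail} give $\E\Delta(r\alpha')=o(1)$ for some $r\sim L\sim L/\theta$. Conditional on $v\in V_i$, the mean of $\alpha'$ is $\alpha_i+O(1/s)$. Jensen's inequality completes the proof.
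\end{proof}

\section{The window around $n=s$}\label{sec:window}

In this section $-1+\delta\le\xi=O(\ell)$ and $P:=\xi+1$. Define $\Lambda$ and $J_S$ by
\[
f(n,s)=L-2+2\theta(1-\ell)+\frac{2\Lambda}L,\qquad J_S(u):=\frac1u+\frac S2(u-1)-\xi\log u .
\]
For a complete partite graph put $A_i:=\alpha_iL^2$ and $S:=\sigma L^2=\sum_i\alpha_iA_i$.

\subsection{A lower bound construction}

\begin{lemma}\label{lm:wlower}
Let $S=\Theta(P)$, and let $U,u=\Theta(1)$ satisfy $J_S'(U)=0$ and $U-u=\Omega(1)$. Suppose that $\rho:=Su^2/(2\ell)$ is either $1$ or at most $1-\Omega(1)$. Then
\[
\Lambda\ge(1-\rho)J_S(U)+\rho J_S(u)-O(P^2/\ell^2).
\]
\end{lemma}

\begin{proof}
Put $\beta:=2\ell$ and $a:=\beta/(uL)^2$. Take $k=\rho/a$ \emph{big} parts of size $an$, and divide any remaining vertices into $\lceil L^{10}\rceil$ equal \emph{small} parts. Thus $\sigma=S/L^2+O(L^{-10})$. Set $y:=uL$ on big parts and $y:=UL$ on small parts. Define $\zeta$ by
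\[
(\beta-1)\zeta L=\frac1u-\frac{Su}2+\xi=\frac1u-\frac1U+\frac S2(U-u)=\Theta(P).
\]
We treat $k$ as an even integer and $\zeta s$ as a multiple of $k-1$. This alters the parameters by factors $1+O(\ell^2/L^2)$, which the errors below absorb. In this proof, $\approx$ means equality up to an additive $O(\ell^2/L^2)$.

Call $\zeta s$ of the colours \emph{special}. Make them dense with mean $\beta$ on the big parts. For these colours, each small part uses the sparse vector on the other small parts.

The remaining colours are all treated alike. Their means $q_j=q^c_{ij}$ are forced by $\sum_cq^c_{ij}=n_j$, and the symmetry condition of a scheme then holds automatically. The special colours supply a proportion $O(\beta\zeta/\rho)=O(\ell/L)$ of each $n_j$, so $q_j=\alpha_j(1+O(\ell/L))$. The sum $q:=\sum_jq_j$ satisfies $q\approx1+\xi/L$ on small parts and $q\approx1+\xi/L-(\beta-1)\zeta$ on big parts. By $J_S'(U)=0$ and the choice of $\zeta$, in both cases
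\[
q\approx1-\frac1y+\frac{\sigma y}2 .
\]

Let the degree vector send two edges to $V_j$ with probability $yq_j^2/2$, and one edge with probability $q_j-yq_j^2$. It sends two edges with total probability $p_2\approx\sigma y/2$, and none with probability $p_0=1-q+p_2\approx1/y$. As $yq_j=O(\ell/L)$,
\begin{align*}
H(\bd)-\E\log(|\bd|!)&=-p_0\log p_0-\sum_j(q_j-yq_j^2)\log(q_j-yq_j^2)-\sum_j\frac{yq_j^2}2\log(yq_j^2)\\
&\approx(1-q)\log y+2p_2-\sum_jq_j\log q_j .
\end{align*}
Also $\sum_jq_j\log(q_j/\alpha_j)\approx q-1$. So the value of this vector is
\begin{equation}\label{eq:value}
\Phi\approx\log y-\frac12+\frac1y+\frac{\sigma y}2+\frac q2\log\frac n{ey^2}.
\end{equation}

The special colours obey nearly the same formula. On a small part, \eqref{eq:sparse} equals the right side of~\eqref{eq:value} with $q=1$, up to $O(\rho)$. On a big part, \eqref{eq:dense} equals it with $q=\beta$, up to $O(1)$, since $\beta/a=y^2$ and $\beta/2=\log y+O(1)$.

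At a vertex of $V_i$, the numbers $q$ sum to $n-n_i$ over all colours. Theorem~\ref{th:lower} therefore gives
\[
f(n,s)\ge\sum_i\alpha_i\left[\frac2\lambda\Big(\log y_i-\frac12+\frac1{y_i}+\frac{\sigma y_i}2\Big)+(1-\alpha_i)\log\frac n{ey_i^2}\right]-O\Big(\zeta\rho+\frac{\ell^2}{L^2}\Big).
\]
Substitute $1/\lambda=1-\theta$ and $\log n\approx L+\theta$, and note that $L\zeta\rho=O(P^2/\ell^2)$.
\end{proof}

Taking $S=2P$, $U=1$ and a small constant $u$ shows that $\Lambda\ge-O(1)$.

\subsection{A matching upper bound}

\begin{lemma}\label{lm:wupper}
Every complete partite extremal graph has $S=O(P)$. Moreover, for each fixed $U>0$,
\[
\Lambda\le\sum_i\alpha_iJ_S(u_i)+o(P^2/\ell),\qquad\text{where }u_i:=\min\big\{U,\sqrt{2\ell/A_i}\big\}.
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:upper} with $Y=UL$, and write $u_i':=y_i/L$. By~\eqref{eq:capped} we have $\sum_i\alpha_i/u_i'\le1/U+O(S/\ell)$. Since $L^*=L-2+2\theta+O(\theta^2)$, we obtain
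\begin{equation}\label{eq:wupper}
\Lambda\le\sum_i\alpha_iJ_S(u_i')+O\big((1+S)L^{-1/5}\big).
\end{equation}
For $U=1/2$, Jensen's inequality bounds the right side by $O(1)-(\frac14-o(1))S+P\log(2+O(S/\ell))$. As $\Lambda\ge-O(1)$ and $P=O(\ell)$, this forces $S=O(P)$.

It remains to replace $u_i'$ by $u_i$ in~\eqref{eq:wupper}. We distinguish three ranges.
\begin{itemize}
\item If $A_i\le\ell/U^2$, then $u_i'=u_i=U$.
\item If $\ell/U^2<A_i\le\ell^4$, then $b(y_i)\sim2\ell$, so $u_i'\sim u_i$. The two values of $J_S$ differ by $o(P/u_i)=o(PA_i/\ell)$.
\item If $A_i>\ell^4$, then $u_i,u_i'\ge1/(4\sqrt{A_i})$. Both values are $O(P\sqrt{A_i})=O(PA_i/\ell^2)$.
\end{itemize}
The total change is $o(PS/\ell)=o(P^2/\ell)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:shape}(i) and (ii)}
We first check that the maximisers are unique. For $\xi>-1$, the derivative of $\varphi_\xi'(v)/v$ is $(3(\xi+1)v^2-2\xi v-1)/v^2$, which has one positive root. As $\varphi'_\xi(1)=0$, there is at most one critical point in $(0,1)$. Now $\varphi_\xi$ tends to $0$ at both ends of $(0,1)$ and is positive near $0$, so it has a unique maximiser. Similarly, the derivative of $v^2\psi(v)$ is $v(3(v-1)-2\log v)$, so $v^2\psi(v)$ has the unique maximiser $v_*$.

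\begin{proof}[Proof of (i)]
We may assume that $\xi$ has a limit in $(-1,\infty]$. Then $\varphi_\xi/P$ converges uniformly to a function whose maximum is positive and attained at a single interior point. Lemma~\ref{lm:wlower} with $S=2P$, $U=1$ and $u=v$ gives
\begin{equation}\label{eq:ilower}
\Lambda\ge1+P\varphi_\xi(v)/\ell-o(P^2/\ell),
\end{equation}
because $u^2(J_{2P}(u)-1)=\varphi_\xi(u)$.

Now let $S$ refer to $G$. If $u_i<U$ then $A_iu_i^2=2\ell$, so Lemma~\ref{lm:wupper} reads
\[
\Lambda\le J_S(U)+\frac1{2\ell}\sum_i\alpha_iA_iu_i^2\big(J_S(u_i)-J_S(U)\big)+o(P^2/\ell).
\]
The middle term is $O(P^2/\ell)=o(P)$. Since $J_S(1)=1$, we get $J_S(U)\ge J_S(1)-o(P)$ for every fixed $U$. As $J_S''=O(P)$ near $1$, it follows that $J_S'(1)=S/2-P=o(P)$. Taking $U=1$ now yields
\[
\Lambda\le1+\frac1{2\ell}\sum_i\alpha_iA_i\varphi_\xi(u_i)+o(P^2/\ell)\le1+P\varphi_\xi(v)/\ell+o(P^2/\ell).
\]
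Together with~\eqref{eq:ilower}, this proves the formula for $f(n,s)$. It also shows that all but an $o(1)$ proportion of $\sum_i\alpha_iA_i$ comes from parts with $u_i\sim v$. These parts have $\alpha_i\sim a:=2\ell/(vL)^2$, and they cover a proportion asymptotic to $\sigma/a\sim Pv^2/\ell$ of the vertices.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\omega(x):=\psi(x^{-1/2})$ for $x\ge1$, and $\omega(x):=0$ on $[0,1]$. The ratio $\omega(x)/x$ is maximised only at $x_*:=v_*^{-2}>9/4$, and $\omega$ is strictly concave for $x\ge9/4$. So the least concave majorant $\hat\omega$ is linear on $[0,x_*]$ and equals $\omega$ afterwards. Define
\[
T(\tau):=1-\tau+\log\tau+\hat\omega(\mu/\tau)\qquad(\tau>0).
\]
Given $\tau$, write $x:=\mu/\tau$, $v:=\min\{v_*,x^{-1/2}\}$ and $\rho:=xv^2$. Then $x\hat\omega'(x)=\rho(1-v)/2$. Hence $T'(\tau)=0$ exactly when $x(1-\rho(1-v)/2)=\mu$, which is~\eqref{eq:rhov}. The left side increases strictly with $x$ and equals $\mu_*$ at $x_*$. As $T\to-\infty$ at $0$ and $\infty$, the function $T$ has a unique maximiser, and it yields the pair $(\rho,v)$ in the theorem.

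For this $\tau$, apply Lemma~\ref{lm:wlower} with $S=2\xi\tau$, $U\sim1/\tau$ and a suitable $u\sim v/\tau$. Since
\begin{equation}\label{eq:ident}
\tau(u-1)-\log u=1-\tau+\log\tau+\psi(\tau u),
\end{equation}
we get $\Lambda/\xi\ge\max T-o(1)$.

Conversely, we may assume that $G$ has $S/(2\xi)\to\tau\in[0,\infty)$. In Lemma~\ref{lm:wupper} we have $\sum_i\alpha_iu_i^{-2}\le U^{-2}+S/(2\ell)=O(1)$, so
\[
\Lambda/\xi\le\sum_i\alpha_i\big(\tau(u_i-1)-\log u_i\big)+o(1).
\]
If $\tau=0$, then Jensen's inequality with $U=2$ gives $\Lambda/\xi\le-\log2+o(1)$, contradicting $\Lambda\ge-O(1)$. So take $U=1/\tau$ and put $x_i:=A_i/(2\ell\tau^2)$. Then $\sum_i\alpha_ix_i\to x=\mu/\tau$, and~\eqref{eq:ident} gives
\[
\Lambda/\xi\le1-\tau+\log\tau+\sum_i\alpha_i\omega(x_i)+o(1)\le T(\tau)+o(1).
\]
Thus $\tau$ maximises $T$, and $\sum_i\alpha_iR(x_i)=o(1)$, where $R$ is the tangent line to $\hat\omega$ at $x$ minus $\omega$. The function $R$ is continuous and non-negative, and it grows linearly. It vanishes only at $v^{-2}$ and possibly at $0$. Hence all but $o(1)$ of $\sum_i\alpha_ix_i$ comes from parts with $x_i\sim v^{-2}$. They cover a proportion $xv^2+o(1)=\rho+o(1)$ of the vertices, and they have $\alpha_i\sim2\ell\tau^2/(vL)^2=2(\mu v/\rho)^2\ell/L^2$.
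\end{proof}

\section{When the complete graph is extremal}\label{sec:clique}

We now prove Theorem~\ref{th:clique}. Its second assertion follows from Theorem~\ref{th:shape}. For the first, let $t:=s-n\ge(1+\delta)s/L$ and $p:=t/s$. Suppose that some graph other than $K_n$ is extremal. By Lemma~\ref{lm:sym}, there is a complete partite extremal graph $G$ whose largest part $V_1$ has size $k+1\ge2$.

Fix $u\in V_1$, put $W:=V(G)\setminus V_1$, and obtain $G'$ by joining $u$ to the rest of $V_1$. We will show that $F(G')>F(G)$.

\subsection{Extensions to one vertex}
Fix a valid colouring $\chi$ of $G-u$, and let $X$ and $X'$ be its numbers of valid extensions to $G$ and $G'$. Let $M_w$ be the set of colours missing at $w$, so $|M_w|\ge t$. For a vertex set $B$ and a colour set $C$, let $N(B,C)$ be the number of injections $B\to C$ sending each $w$ into $M_w$.

A \emph{block} is a pair $(c,B)$ with $\emptyset\ne B\subseteq W$ such that giving colour $c$ to the edges from $u$ to $B$ creates no triangle of $G$ with exactly two edges of colour $c$. We exclude the pairs $(c,\{w\})$ with $c\in M_w$.

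A \emph{system} $\D$ is a set of blocks with distinct colours and disjoint vertex sets. Let $\|\D\|$ be the number of vertices it covers. Let $W_\D\subseteq W$ and $C_\D\subseteq[s]$ be the vertices and colours it does not use, and put $N_\D:=N(W_\D,C_\D)$. Validity can be checked colour by colour, so
\[
X=\sum_\D N_\D .
\]

A block $(c,B)$ \emph{clashes} if $\chi(vw)=c$ for some $v\in V_1-u$ and $w\in B$. If $\D$ has no clashing block, then every injection counted by $N(W_\D\cup(V_1-u),C_\D)$ gives a valid extension to $G'$, since all new triangles are rainbow. We need two counts.
\begin{enumerate}
\item[(B1)] Every block with one vertex clashes. Among blocks whose $j$ vertices lie in one part, at most $nk\binom k{j-1}$ clash, and there are at most $ns\binom k{j-1}$ in all.
\item[(B2)] At most $ns$ blocks meet two or more parts, and at most $nk$ of these clash.
\end{enumerate}
For (B1), if $(c,\{w\})$ is a block, then $w$ has a neighbour in colour $c$, and it must lie in $V_1$. The bounds follow because every part has at most $k+1$ vertices. For (B2), Lemma~\ref{lm:comp} shows that $B$ is the intersection of $W$ with a component of colour $c$ in $\chi$. So the block is determined by $c$ and any one of its vertices.

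Consider a family of systems that is closed under taking subsets. Suppose that each $\D$ in it satisfies
\begin{equation}\label{eq:R}
\sum_{(c,B)}N_{\D+(c,B)}\le RN_\D ,
\end{equation}
where the sum is over the clashing blocks that can be added to $\D$. Let $X_j$ be the sum of $N_\D$ over the members of the family with $j$ clashing blocks. Then $jX_j\le RX_{j-1}$, and so
\begin{equation}\label{eq:poisson}
\sum_jX_j\le e^RX_0 .
\end{equation}

\subsection{The case $n\le s/3$}
Put $z:=3/s$. Choosing a colour greedily gives $N(B,C)\le zN(B+w,C)$ whenever $w\notin B$ and $|B|+s-|C|\le n$. Hence $N_{\D+(c,B)}\le z^{|B|}N_\D$. By (B1) and (B2), all systems satisfy~\eqref{eq:R} with $R=nkz(1+z)^k+nkz^2\le4k$. Thus $X'\ge z^{-k}X_0\ge(s/(3e^4))^kX$. Summing over $\chi$ gives $F(G')>F(G)$.

\subsection{The case $n>s/3$}
By Lemma~\ref{lm:few} with $K=20$, we have $k\le n/L^{10}$. Call $\chi$ \emph{uniform} if, for all $A\subseteq V(G)-u$ and $C\subseteq[s]$, the number of pairs $(w,c)\in A\times C$ with $c\in M_w$ is $p|A||C|\pm ns/L^6$.

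\begin{claim}\label{cl:uniform}
All but an $e^{-n}$ proportion of the valid colourings of $G$ have a uniform restriction to $G-u$.
\end{claim}

\begin{proof}
Let $Z$ count the missing pairs in $A\times C$ in a random valid colouring of $G$, and let $\eta=\pm L^{-7}$. Apply Theorem~\ref{th:upper} with $Y=1/p$, taking $\kappa=e^\eta$ on $A\times C$ and $\kappa=1$ elsewhere. Every $y_i$ equals $Y$. Comparing with Lemma~\ref{lm:few} gives
\[
\E e^{\eta Z}\le\exp\big(p|A||C|(e^\eta-1)+O(n^2L^{-20})\big).
\]
By Markov's inequality, $|Z-p|A||C||>ns/(2L^6)$ has probability $e^{-\Omega(n^2/L^{13})}$. There are at most $2^{n+s}$ pairs $A,C$, and deleting $u$ changes $Z$ by at most $n$.
\end{proof}

\begin{claim}\label{cl:insert}
If $\chi$ is uniform, $|C|\ge s-s/L^2$ and $w\notin B$, then $N(B+w,C)\ge(1-o(1))\frac{t^2}sN(B,C)$.
\end{claim}

\begin{proof}
Take an injection counted by $N(B,C)$, and let $C_0$ be the set of colours in $C$ that it leaves unused. Then $|C_0|\ge(1-o(1))t$. By uniformity, at most $s/L^4$ colours are missing at more than $(1+1/L)pn$ vertices. Also, at most $2n/L^3$ vertices $w'$ have $|M_{w'}\cap C_0|<(1-1/L)p|C_0|$. Discard from $M_w\cap C$ these colours and the images of these vertices. At least $(1-o(1))t$ colours $c$ remain.

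For each such $c$ we send one unit of weight to injections on $B+w$. If $c\in C_0$, it goes to the injection obtained by giving $c$ to $w$. Otherwise $c$ is the image of some $w'$. The unit is then shared equally among the injections obtained by giving $c$ to $w$ and a colour of $M_{w'}\cap C_0$ to $w'$. There are at least $(1-o(1))pt$ of these.

An injection on $B+w$ determines $c$, and leaves at most $(1+o(1))pn$ choices of $w'$. So it receives weight at most $1+(1+o(1))n/t=(1+o(1))s/t$. The claim follows.
\end{proof}

Put $z:=2s/t^2\le2L^2/s$, and call $\D$ \emph{small} if $\|\D\|\le s/L^3$. For uniform $\chi$, Claim~\ref{cl:insert} gives $N_\D\le N(W_\D,[s])\le z^{\|\D\|}X$. Since $kz=o(1)$, (B1) and (B2) give
\[
\sum_\D e^{\|\D\|}N_\D\le X\exp\Big(\sum_{(c,B)}(ez)^{|B|}\Big)\le Xe^{O(kL^4)}.
\]
So systems that are not small account for at most an $e^{-s/(2L^3)}$ proportion of $X$.

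Call $\chi$ \emph{good} if it is uniform and, at each $v\in V_1-u$, all but at most $s/L^3$ edges have distinct colours. Claim~\ref{cl:uniform} and the last estimate also hold with any $v\in V_1$ in place of $u$. By a union bound, at least half of the valid colourings of $G$ arise from a good $\chi$ and a small system.

Fix a good $\chi$ and a small $\D$. We verify~\eqref{eq:R} with $R=(1+o(1))ks/t$. By Claim~\ref{cl:insert}, (B1) and (B2), the clashing blocks with at least two vertices contribute $O(nk^2z^2)N_\D=o(k)N_\D$. Every other clashing block is $(c,\{w\})$ with $c=\chi(vw)$ for some $v\in V_1-u$. By Claim~\ref{cl:insert}, it contributes at most
\[
(1+o(1))\frac s{t^2}N(W_\D,C_\D-c).
\]
An injection counted by $N_\D$ leaves at most $(1+o(1))t$ colours of $C_\D$ unused. As $\chi$ is good, at most $(1+o(1))kt$ pairs $(v,w)$ have $\chi(vw)$ among these colours. Hence the numbers $N(W_\D,C_\D-c)$ sum to at most $(1+o(1))ktN_\D$, which proves~\eqref{eq:R}.

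Claim~\ref{cl:insert} also gives $X'\ge z^{-k}X_0$. Applying~\eqref{eq:poisson} to the small systems and summing over good $\chi$, we conclude that
\[
\frac{F(G')}{F(G)}\ge\frac12z^{-k}e^{-R}\ge\frac12\exp\Big(kL\Big(1-\frac1{1+\delta}-o(1)\Big)\Big)>1 .
\]
This contradiction proves Theorem~\ref{th:clique}.\qed

\section{Proofs of general results}\label{sec:proofs}

\subsection{Tools}

\begin{proof}[Proof of Lemma~\ref{lm:sym}]
Let $x,x'$ be non-adjacent vertices of an extremal graph $G$. For a valid colouring $\chi$ of $G-x-x'$, let $N_x(\chi)$ and $N_{x'}(\chi)$ count its valid extensions to $x$ and to $x'$. Then
\[
F(G)=\sum_\chi N_xN_{x'}\le\frac12\sum_\chi N_x^2+\frac12\sum_\chi N_{x'}^2 .
\]
The last two sums count the valid colourings of the graphs in which one of $x,x'$ is replaced by a twin of the other. So both of these graphs are extremal. Such replacements inside $C$ change only $G[C]$.

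Choose $u,v,w\in C$ such that $vw$ is an edge and $uv,uw$ are not. Take a spanning tree of the complement of $G[C]$ containing $uv$ and $uw$, rooted at $u$. While some leaf has depth at least two, replace it by a twin of its parent and attach it to its grandparent. Eventually $u$ is isolated in $G[C]$. Replace all vertices of $C\setminus\{u,v,w\}$ by twins of $u$, so that $vw$ is the only edge in $C$.

Replacing $v$ by a twin of $u$ now gives the empty graph. Alternatively, replacing the vertices of $C\setminus\{v,w\}$ one by one by twins of $v$ or $w$ gives any complete bipartite graph, up to isomorphism.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:comp}]
Some vertex has $Q$-neighbours in two different parts, so $Q$ contains a triangle. Let $A$ be a maximal vertex set containing this triangle with $G[A]\subseteq Q$. If $A\ne V(Q)$, take an edge $uv$ of $Q$ with $u\in A$ and $v\notin A$. Then $u'v\in Q$ for every $u'\in A$ outside the parts of $u$ and $v$, and such a $u'$ exists. Repeating the argument with $u'$ in place of $u$ gives $G[A+v]\subseteq Q$, a contradiction. The edge count holds because every other vertex is adjacent to at least two vertices of the triangle.
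\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}
We first reduce the problem to an inequality for a single colour.

\begin{lemma}\label{lm:entropy}
Fix $K$ and let $s/L\le n\le sL$. Let $G$ be complete partite on $n$ vertices with $r\le L^K$ parts, and let $0<w_{ij}=w_{ji}\le L^K/n$. Suppose that for every colour $c$ and all $m_{ij}=m_{ji}\ge0$ there are $x_{ij}\ge0$ with $x_{ij}x_{ji}\ge w_{ij}m_{ij}$ and
\[
\sum_i\sum_{v\in V_i}\log\Big(\kappa_{v,c}+\sum_{j\ne i}(e^{x_{ij}}-1)\Big)-\sum_{i<j}m_{ij}\le\Gamma_c .
\]
Then $\log F_\kappa(G)\le\sum_c\Gamma_c-\sum_{i<j}n_in_j\log(ew_{ij})+O(n^{1.9})$.
\end{lemma}

\begin{proof}
Give each edge between $V_i$ and $V_j$ the weight $ew_{ij}$. The weight of a colouring $\chi$ of a spanning subgraph is $\kappa(\chi)$ times the product of its edge weights. We must show that the valid colourings of $G$ have total weight at most $\exp(\sum_c\Gamma_c+O(n^{1.9}))$.

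\emph{Removing exceptional edges.} From a valid colouring, delete the edges of all monochromatic components that meet at least three parts. Then repeatedly delete monochromatic stars with $D:=\lceil\sqrt n\rceil$ edges. Restoring a deleted edge multiplies the weight by at most $\bar w:=4eL^K/n$. By Lemma~\ref{lm:comp}, the sum of the resulting factors over all possible sets of deleted coloured pieces is at most
\[
\exp\Big(s\sum_{k\ge3}n^k\bar w^{2k-3}+sn\binom nD\bar w^D\Big)\le\exp(nL^{O(1)}).
\]
So we may fix the remaining graph, which has $M$ edges, say. In each of its colourings under consideration, the edges of colour $c$ at $v$ are described by a degree vector $\bd(v,c)$ with $|\bd(v,c)|<D$.

\emph{Colourings with given degree vectors.} Fix all these vectors. They determine the number $m^c_{ij}$ of edges of colour $c$ between $V_i$ and $V_j$. Let $\chi$ be a uniformly random colouring with these vectors. Give the edges independent uniform labels in $[0,1]$, and reveal their colours in decreasing order of label.

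Consider the moment just before $uv$ is revealed, where $u\in V_i$ and $v\in V_j$. Let $R_u^c$ be the number of unrevealed edges of colour $c$ from $u$ to $V_j$, and define $R_v^c$ symmetrically. These numbers are known at that moment. Put $N_{uv}:=\sum_cR_u^cR_v^c/m^c_{ij}$, omitting colours with $m^c_{ij}=0$.

We apply the chain rule and Gibbs' inequality, comparing the law of $\chi(uv)$ with the distribution $c\mapsto R_u^cR_v^c/(m^c_{ij}N_{uv})$. As the edges of colour $c$ at $v$ are revealed, $R^c_v$ runs through $|\bd(v,c)|,\dots,1$. Hence
\[
H(\chi)\le\sum_{uv}\E\log N_{uv}+\sum_{c}\sum_{i<j}m^c_{ij}\log m^c_{ij}-\sum_{v,c}\log(|\bd(v,c)|!).
\]
Given $\chi$ and the label $t$ of $uv$, every other edge is unrevealed independently with probability $t$. So the conditional mean of $N_{uv}$ is at most
\[
t^2\sum_c\frac{d_j(u,c)d_i(v,c)}{m^c_{ij}}+\frac{2D}{m_{ij}^{\chi(uv)}}.
\]
These bounds sum over all edges to at most $t^2M+Dsr^2$. By Jensen's inequality,
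\[
\sum_{uv}\E\log N_{uv}\le M\int_0^1\log\Big(t^2+\frac{Dsr^2}M\Big)dt\le-2M+\pi\sqrt{MDsr^2}=-2M+O(n^{1.9}).
\]
Therefore the colourings with the given vectors have total weight at most
\[
e^{O(n^{1.9})}\prod_c\Bigg[\prod_{i<j}\Big(\frac{w_{ij}m^c_{ij}}e\Big)^{m^c_{ij}}\prod_v\frac1{|\bd(v,c)|!}\prod_{v:\,\bd(v,c)=0}\kappa_{v,c}\Bigg].
\]

\emph{Summing over degree vectors.} Fix $c$ and the numbers $m_{ij}=m^c_{ij}$, and take $x_{ij}$ as in the hypothesis. The first product in the bracket is at most $e^{-\sum_{i<j}m_{ij}}\prod_{i\ne j}x_{ij}^{m_{ij}}$. So the sum of the bracket over the corresponding degree vectors is at most
\[
e^{-\sum_{i<j}m_{ij}}\prod_i\prod_{v\in V_i}\Big(\kappa_{v,c}+\sum_{j\ne i}\sum_{d\ge1}\frac{x_{ij}^d}{d!}\Big)\le e^{\Gamma_c}.
\]
There are at most $n^{r^2s}=\exp(nL^{O(1)})$ choices for all the numbers $m^c_{ij}$.
\end{proof}

Let $h(a):=a$ on $[0,1]$ and $h(a):=1+\log a$ for $a\ge1$. Then $1+\log a\le h(a)\le a$. Also $h$ is increasing and concave with $h(0)=0$, so it is subadditive.

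\begin{lemma}\label{lm:h}
If $y\ge\frac14$, $0<b\le b(y)$ and $x\ge4b/y$, then $h((e^x-1)/y)\le x^2/(2b)$.
\end{lemma}

\begin{proof}
If $x\le1$, the left side is at most $2x/y\le x^2/(2b)$. If $x\ge1$ and $b\le\frac1{16}$, it is at most $h(4e^x)\le4x\le x^2/(2b)$.

So let $x\ge1$ and $b\le2\log y-2$. If $x\ge\log(1+y)$, the left side is at most $1+x-\log y\le x-b/2\le x^2/(2b)$. On $[1,\log(1+y)]$ we need $(e^x-1)/x^2\le y/(2b)$. The function $(e^x-1)/x^2$ is convex, and we have just checked the right endpoint. At $x=1$, use $y/(4\log y-4)\ge e^2/4>e-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Merge the parts with $\alpha_i<L^{-K-3}$ into at most $L^{K+3}+1$ groups of size at most $2nL^{-K-3}$, deleting the edges inside each group. At most $n^2L^{-K-3}$ edges are deleted, and each deletion reduces $F_\kappa$ by a factor of at most $4s$. All parts involved have $y_i=Y$ both before and after merging, and $\sigma$ changes by at most $2L^{-K-3}$. So we may assume that $G$ has $L^{O(1)}$ parts.

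Let $N:=\max\{n,s\}$. We apply Lemma~\ref{lm:entropy} with $w_{ij}:=\gamma_{ij}y_iy_j/N$, where $\gamma_{ij}\le1$ is chosen below. By the properties of $h$,
\[
\log\Big(\kappa_{v,c}+\sum_j(e^{x_{ij}}-1)\Big)\le\log y_i-1+\frac{\kappa_{v,c}}{y_i}+\sum_jh\Big(\frac{e^{x_{ij}}-1}{y_i}\Big).
\]
This separates the pairs of parts. Fix a pair with $\alpha_i\le\alpha_j$, write $x=x_{ij}$ and $x'=x_{ji}$, and put
\[
\Pi:=n_ih\Big(\frac{e^x-1}{y_i}\Big)+n_jh\Big(\frac{e^{x'}-1}{y_j}\Big)-m_{ij}.
\]
Let $z:=\nu\alpha_jy_i$, $z':=\nu\alpha_iy_j$ and $\eta:=16\nu\alpha_jy_j$. Define
\[
\gamma_{ij}:=\begin{cases}1&\text{if }\alpha_j\le L^{-3/2},\\ e^{-\eta}\log(1+z)/z&\text{otherwise.}\end{cases}
\]
In the second case $-\log\gamma_{ij}\le z/2+\eta$, and $\eta=O(\alpha_jL^{4/5})$ because $\nu\alpha_jy_j^2=O(\ell)$. We claim that, for every $m_{ij}$, there are admissible $x,x'$ with
\begin{equation}\label{eq:pair}
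\frac{s\Pi}{n_in_j}-\log\gamma_{ij}\le\frac sN+\frac{z+z'}2+O(\alpha_jL^{4/5}).
\end{equation}

Write $m_{ij}=n_in_jt^2/N$ with $t\ge0$. The requirement on $x,x'$ becomes $xx'\ge\gamma_{ij}zz't^2$. Since $h(a)\le a$,
\[
\frac{N\Pi}{n_in_j}\le\Pi_0:=\frac{e^x-1}z+\frac{e^{x'}-1}{z'}-t^2 .
\]
Suppose first that $t^2\ge16\alpha_j/\alpha_i$, so that $m_{ij}\ge16n_j^2/N\ge16n_i^2/N$. Take $x=y_i\sqrt{m_{ij}/N}$ and $x'=y_j\sqrt{m_{ij}/N}$. Apply Lemma~\ref{lm:h} with $b=\nu\alpha_iy_i^2$ and with $b=\nu\alpha_jy_j^2$. It bounds each of the first two terms of $\Pi$ by $m_{ij}/2$, so $\Pi\le0$.

Otherwise $z't^2\le\eta$, and there are three cases.
\begin{itemize}
\item If $\alpha_j>L^{-3/2}$, take $x=\log(1+z)$ and $x'=e^{-\eta}z't^2$. Then $e^{x'}-1\le x'e^{x'}\le z't^2$, so $\Pi_0\le1$.
\item If $\alpha_j\le L^{-3/2}$ and $t\le3$, take $x=zt$ and $x'=z't$. As $z,z'=O(\alpha_jL)=O(L^{-1/2})$,
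\[
\Pi_0=2t-t^2+\frac{z+z'}2t^2+O(\alpha_j^2L^2)\le1+\frac{z+z'}2+O(\alpha_jL^{1/2}).
\]
\item If $\alpha_j\le L^{-3/2}$ and $t>3$, take $x=2z$ and $x'=z't^2/2$. Both are $O(L^{-1/2})$, so $\Pi_0\le(1+o(1))(2+t^2/2)-t^2<0$.
\end{itemize}
This proves~\eqref{eq:pair}. Lemma~\ref{lm:entropy} now gives
\begin{align*}
\log F_\kappa(G)\le{}&\sum_i\sum_{v\in V_i}\sum_c\Big(\log y_i-1+\frac{\kappa_{v,c}}{y_i}\Big)\\
&+\sum_{i<j}n_in_j\Big(\log\frac N{ey_iy_j}+\frac sN+\frac{\alpha_jy_i+\alpha_iy_j}2\Big)+O(\sigma L^{4/5}n^2+n^{1.9}).
\end{align*}
Divide by $n^2/2$. The theorem follows, because $\log N-1+s/N-2/\lambda=L^*$ and $\sum_{i<j}\alpha_i\alpha_j\log(y_iy_j)=\sum_i\alpha_i\log y_i+O(\sigma\ell)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}
We use the following case of~\cite[Theorem~3.5]{GJKKL}, in which there are no conflicts.

\begin{theorem}[\cite{GJKKL}]\label{th:match}
Let $\eps>0$ be sufficiently small, and let $d$ be sufficiently large in terms of $\eps$. Consider a $3$-uniform hypergraph on $N\le\exp(d^{\eps^3})$ vertices with all degrees in $[(1-d^{-\eps})d,d]$ and all codegrees at most $d^{1-\eps}$. It has at least $((1-d^{-\eps^4})d/e^2)^M$ matchings of size $M=(1-d^{-\eps^3})N/3$.
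\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Call a quantity \emph{negligible} if it is $O(n^{2-\eps'})$ for an absolute constant $\eps'>0$. Let $G$ be the graph of the scheme. For all $c$, $i$ and $v\in V_i$, sample $\bd(v,c)$ independently from the law of $\bd_i^c$. Let $\mathbf P$ be the probability of the outcome obtained. Call the outcome \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] $\sum_{v\in V_i}d_j(v,c)=(1\pm n^{-1/3})m^c_{ij}$ for all $c$ and $i\neq j$.
\item[(T2)] $\sum_cd_j(u,c)d_i(v,c)/m^c_{ij}=1\pm n^{-1/3}$ for all $i\ne j$, $u\in V_i$ and $v\in V_j$, where colours with $m_{ij}^c=0$ are omitted.
\item[(T3)] $-\log\mathbf P-\sum_{v,c}\log(|\bd(v,c)|!)\ge\sum_{c,i}n_i\big(H(\bd^c_i)-\E\log(|\bd^c_i|!)\big)-n^{3/2}$.
\end{enumerate}
The sums in (T1) and (T2) have means $m^c_{ij}$ and $1$. Their terms are independent and at most $L^{O(1)}/n$ times the mean. The left side of (T3) has variance at most $n^2L^{O(1)}$. By the Chernoff and Chebyshev inequalities, the outcome is typical with probability $1-o(1)$.

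Fix a typical outcome. Form a $3$-uniform hypergraph whose vertices are the edges of $G$ and the \emph{slots} $(v,c,k)$ with $1\le k\le|\bd(v,c)|$. For $u\in V_i$, $v\in V_j$, $k\le d_j(u,c)$ and $k'\le d_i(v,c)$, include the triple $\{uv,(u,c,k),(v,c,k')\}$ with weight $1/m^c_{ij}$. By (T1) and (T2), there are $(3\pm2n^{-1/3})e(G)$ vertices, each of weighted degree $1\pm n^{-1/3}$. All codegrees are at most $L^K$.

We pass to an almost regular hypergraph by the standard random sparsification. Keep each triple independently with probability $\sqrt n$ times its weight. With probability at least $1/2$ all degrees are $(1\pm n^{-1/5})\sqrt n$, and then Theorem~\ref{th:match} applies with a small absolute $\eps$. Taking expectations, the matchings of size $M$ in the original hypergraph have total product weight at least $\exp(-2e(G)-\text{negligible})$. Here $|e(G)-M|$ is negligible.

By (T1), such a matching has at most $(1+n^{-1/3})m^c_{ij}$ triples with given $c$ and $\{i,j\}$. Since $\sum_c\sum_{i<j}m^c_{ij}=e(G)$, these counts differ from the numbers $m^c_{ij}$ by a negligible amount in total. Hence the number of matchings of size $M$ is at least
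\[
\exp\Big(\sum_c\sum_{i<j}m^c_{ij}(\log m^c_{ij}-2)-\text{negligible}\Big).
\]

Each matching colours $M$ edges of $G$. Two edges of the same colour at a vertex end in the same part, so all coloured triangles are rainbow. For a given outcome, a coloured subgraph arises from at most $\prod_{v,c}|\bd(v,c)|!$ matchings. The coloured subgraph determines the outcome once we list the vertex, colour and target part of each unused slot. The number of unused slots is negligible, and hence so is the logarithm of the number of such lists.

Now sum over typical outcomes and use (T3). By the symmetry of $m^c_{ij}$,
\[
\sum_{i<j}m^c_{ij}(\log m^c_{ij}-2)=\frac12\sum_{i\ne j}n_iq^c_{ij}\big(\log(n_jq^c_{ij})-2\big).
\]
So we obtain at least $\exp(\sum_{c,i}n_i\Phi^c_i-\text{negligible})$ validly coloured spanning subgraphs of $G$. Each omits a negligible number of edges, so the logarithm of the number of underlying subgraphs is negligible. One of these subgraphs has the required number of valid colourings.
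\end{proof}

\section{Concluding remarks}

\subsection{Properly coloured triangles}
All our constructions, like that of~\cite{GPPS}, have only rainbow triangles. Theorem~\ref{th:rate} therefore holds unchanged if monochromatic triangles are forbidden as well. This is the triangle case of the problem on improperly coloured cliques in~\cite{GPPS}.

\subsection{Exact results}
Beyond the threshold of Theorem~\ref{th:clique}, our description of the extremal graphs is asymptotic and not exact. We also do not determine their shape at the threshold itself, where $\xi\to-1$. When $\rho<1$, we show only that the vertices outside the big parts span an $o(1)$ proportion of the non-edges.

\begin{problem}
Let $s=n$ be large. Is every extremal graph the join of a Tur\'an graph and a clique?
\end{problem}

\begin{problem}
Let $\delta>0$ and let $s$ be large. Is every extremal graph a Tur\'an graph as soon as $n\ge s+(\mu_*+\delta)s\log\log s/\log s$?
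\end{problem}

By Corollary~\ref{cor}, the constant $\mu_*$ in the second problem cannot be lowered.

\end{document}
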